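\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\g}[1]{\left\langle #1 \right\rangle_0}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\Tr}{Tr}

\title{A Classification of Computable Geometric Expressions\\ in Quantum Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greenwood calls an expression in geometric algebra computable if a change of Clifford basis never places a rotor next to a state vector, and gives two first-order Hamiltonians with this property. We find all computable polynomial expressions, for every signature, dimension, number of fields and derivative order. They are the sums of products that begin and end with a matter field, the curvature, or one of their covariant derivatives. In three dimensions we show that the two known Hamiltonians have the same chirality, and that no isotropic computable Hamiltonian contains a propagating chiral species that decouples from the $W^\pm$ bosons. If rotations may also mix the fields, right-chiral singlets do exist. We construct them, and prove that each is degenerate with a triplet.
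\end{abstract}

\section{Introduction}

Under a rotation of the Clifford basis by a rotor $S$, multivectors and spinors transform respectively as
\[ \F \to S\F S^\dag, \qquad \psi \to S\psi , \]
where $^\dag$ is reversion. The side that a spinor leaves unused has long been given to an internal symmetry: flavor for K\"ahler--Dirac fields \cite{BDH,BD,CH}, and weak isospin in \cite{Hes82,Hes08}.

Greenwood \cite{G} proposed a reason for a gauge field to act on that side. Rotors do not act on state vectors. An expression should therefore count as \emph{computable} only if, after any local basis rotation, it can be arranged with all rotors between field operators. The free first-order Hamiltonian in $\mathcal C\ell_3(\mathbb R)$ fails this test. Two repairs $\mathcal H_\pm$ are found in \cite{G}, both using a bivector-valued connection, and are interpreted as left- and right-chiral fermions.

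That analysis proceeds by example. It leaves open which other expressions are computable, whether another auxiliary field could replace the connection, and whether right-chiral fermions can be kept from interacting with the $W^\pm$ bosons. We know of no later work on these questions.

We answer the first with a necessary and sufficient condition, valid in every real Clifford algebra (Theorems \ref{main} and \ref{div}). It plays the role for computability that Utiyama's theorem \cite{U,BBH} plays for gauge invariance. That theorem does not apply here, since computable expressions need not be invariant. We then show that the connection is unavoidable, list the isotropic first-order Hamiltonians, and correct the chirality assigned to $\mathcal H_-$. Theorem \ref{singlet} answers the last question with a sharp bound that holds at every derivative order.

\section{Shielding Rotors from State Vectors}

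Consider the real Clifford algebra of a nondegenerate form on $\mathbb R^n$, of any signature. A rotor is a product of exponentials of bivectors, so $S^\dag S=1$. The grade-0 projection is cyclic: $\g{AB}=\g{BA}$.

Let $\F_1,\dots,\F_N$ be smooth multivector fields on $\mathbb R^n$, which we call \emph{matter}, and let $\W_k$ be a bivector-valued one-form. As in \cite{G}, a smooth rotor field $S(x)$ acts by
\begin{equation}\label{law}
\F_r^S=S\F_rS^\dag,\qquad \W_k^S=S\W_kS^\dag+(\partial_kS)S^\dag .
\end{equation}
The covariant derivative and curvature are
\[ D_kX=\partial_kX+[X,\W_k],\qquad \K_{jk}=\partial_j\W_k-\partial_k\W_j-[\W_j,\W_k]. \]
The fields $\F_r$, $\F_r^\dag$, $\K_{jk}$ and their repeated covariant derivatives all transform as $X\to SXS^\dag$.

A \emph{density} $L$ is a real polynomial in the components of the fields and of their partial derivatives at a point. Equivalently, it is a scalar built from these by Clifford products, grade projections and constant reference elements, which do not transform. We write $L^S=L[\F^S,\W^S]$. At each point this is again a density in the untransformed fields, with coefficients polynomial in $S$ and its derivatives.

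The criterion of \cite{G} is stated in words, and we formalize it as follows. Fix two lists $\mathsf L$ and $\mathsf R$ of fields, drawn from the $\F_r$, $\F_r^\dag$ and $\W_k$, with every $\W_k$ in both. These are the fields allowed next to the bra and next to the ket. Below, ``derivative'' includes order zero.

\begin{definition}
A density is \emph{enclosed} if it is a finite sum of terms
\begin{equation}\label{encl} \g{Y\,C\,X}, \end{equation}
where $Y$ is a partial derivative of a field in $\mathsf L$, $X$ is a partial derivative of a field in $\mathsf R$, and $C$ is any multivector whose components are densities. A density $L$ is \emph{computable} if $L^S$ is enclosed at every point, for every $S$.
\end{definition}

All rotors then sit inside $C$. The Hamiltonians of \cite{G} use the \emph{ordered} convention $\mathsf L=\{\F_r^\dag,\W_k\}$, $\mathsf R=\{\F_r,\W_k\}$. The results of this section hold for every choice of lists. For derivative-free expressions \cite{G} also considers demanding that every cyclic ordering be admissible. Our negative results hold \emph{a fortiori} under that stronger demand.

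The definition involves all rotor fields, and all ways of rewriting an expression by identities of the algebra. Both can be eliminated.

\begin{theorem}\label{main}
A density is computable if and only if it is a finite sum of terms $\g{YCX}$ with \emph{covariant ends}. This means that $Y$ is a repeated covariant derivative of the curvature or of a matter field in $\mathsf L$, and $X$ is one of the curvature or of a matter field in $\mathsf R$. The interior $C$ is arbitrary.
\end{theorem}

\begin{proof}
Let $I$ be the space of enclosed densities and $J$ the space of sums with covariant ends. Both are ideals in the ring of densities, because a scalar factor can be absorbed into $C$.

A covariant derivative of a field is a sum of products of partial derivatives of that field and of $\W$. Since $\W$ is in both lists, $J\subset I$. For covariant ends, cyclicity gives
\[ \g{YCX}^S=\g{SYS^\dag\,C^S\,SXS^\dag}=\g{Y\,(S^\dag C^SS)\,X}\in J . \]
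So every element of $J$ is computable.

Conversely, let $L$ be computable, and evaluate all densities at $x=0$. The densities $L^S$ have bounded order and degree, so they span a finite-dimensional subspace of $I$. Choose a basis $L_1,\dots,L_M$ of it. Then for every $S$
\begin{equation}\label{span} L^S=\sum_\nu s_\nu(S)\,L_\nu ,\qquad L_\nu\in I, \end{equation}
where the $s_\nu$ are polynomials in the Taylor coefficients of $S$ at $0$.

Appendix \ref{radial} assigns to each configuration a rotor field $U$ with two properties:
\begin{enumerate}
\item[(i)] The Taylor coefficients of $U$ at $0$ are polynomials in those of $\W$.
\item[(ii)] Each partial derivative of $\F_r^U$ at $0$ is a fixed linear combination of covariant derivatives of $\F_r$. Each one of $\W_k^U$ is a fixed linear combination, possibly zero, of covariant derivatives of the curvature.
\end{enumerate}
By (ii), the substitution $(\F,\W)\mapsto(\F^U,\W^U)$ turns the ends of \eqref{encl} into covariant ends. Hence $L_\nu[\F^U,\W^U]\in J$.

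Equation \eqref{span} holds for all rotor fields and all configurations. We may therefore apply it to the rotor field $U^\dag$ and the configuration $(\F^U,\W^U)$:
\[ L[\F,\W]=L^{U^\dag}[\F^U,\W^U]=\sum_\nu s_\nu(U^\dag)\,L_\nu[\F^U,\W^U]. \]
By (i), each $s_\nu(U^\dag)$ is a density. Since $J$ is an ideal, $L\in J$.
\end{proof}

Hamiltonians are integrals, so one might hope to remove further outer rotors by integrating by parts. For terms that contain matter, this yields nothing new. Call $L$ \emph{computable up to a divergence} if each $L^S$ is the sum of an everywhere enclosed density and a total divergence. Both may have coefficients depending smoothly on $x$.

\begin{theorem}\label{div}
Suppose $L$ vanishes when all $\F_r$ vanish, and is computable up to a divergence. Then $L$ is the sum of a computable density and a divergence.
\end{theorem}

\begin{proof}
All the notions involved respect the degree in the matter fields, so take $L$ homogeneous of degree $d\ge1$. For a density $G$, possibly with $x$-dependent coefficients, define $G_\alpha$ and $\mathcal NG$ by
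\[ \frac{d}{d\epsilon}\Big|_{0}G[(1+\epsilon\eta)\F,\W]=\sum_\alpha(\partial^\alpha\eta)\,G_\alpha,\qquad \mathcal NG=\sum_\alpha(-\partial)^\alpha G_\alpha . \]
Here $\eta$ is a real test function and $\alpha$ a multi-index. (This is the Euler operator \cite{O} contracted with the matter fields.) The integral of the first expression is $\int\eta\,\mathcal NG$. Thus $\mathcal N$ annihilates divergences. Also $\mathcal N(G^S)=(\mathcal NG)^S$, because multiplication by $1+\epsilon\eta$ commutes with \eqref{law}.

Suppose $G$ is everywhere enclosed. By the Leibniz rule, so is $G[(1+\epsilon\eta)\F,\W]$. The derivatives of $\eta$ at a point are arbitrary, so each $G_\alpha$ is enclosed. Write $G_\alpha$ as a combination of fixed enclosed densities with smooth coefficients. The Leibniz rule then shows that its total derivatives are enclosed, and hence so is $\mathcal NG$.

It follows that $(\mathcal NL)^S=\mathcal N(L^S)$ is enclosed for every $S$, so $\mathcal NL$ is computable. The $\alpha=0$ term of $\mathcal NL$ is $d\cdot L$, and the other terms are divergences.
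\end{proof}

\section{Hamiltonians for Multivector Fields}

We now work in $\mathcal C\ell_3(\mathbb R)$ with the ordered convention. Identify $\e^k$ with the Pauli matrix $\sigma_k$ and $\e^1\e^2\e^3$ with $i$. Then $^\dag$ is Hermitian conjugation and $\g X=\frac12\operatorname{Re}\Tr X$. Put $\sigma_0=1$ and
\[ \W_k=\tfrac i2w_{ka}\sigma_a,\qquad \nabla_k\F=\partial_k\F+\F\W_k=D_k\F+\W_k\F . \]
Including the factor $i$ that comes from the oriented volume element, the two densities of \cite{G} are
\begin{equation}\label{Hpm}
\mathcal H_+=\g{i\F^\dag\e^k\nabla_k\F},\qquad \mathcal H_-=\mathcal H_+-2\g{i\F^\dag\e^k\W_k\F}.
\end{equation}

Except in Proposition \ref{aux}, $\mathcal H$ denotes a density that is quadratic in $\F_1,\dots,\F_N$, of any derivative order, and computable up to a divergence. The quadratic part of any computable Hamiltonian is of this kind. Following \cite{G}, we take $i\F_r^\dag$ as the momentum conjugate to $\F_r$.

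We call $\mathcal H$ \emph{isotropic} if $\int\mathcal H$ is invariant under a constant basis rotation combined with the matching rotation $\Lambda$ of the coordinates. The label $r$ is not rotated. This invariance is required in \cite{G}.

\subsection{Coupling to the Connection}

Stack the fields into a $2N\times2$ matrix $\psi\in\mathbb C^{2N}\otimes\mathbb C^2$. Left multiplication and mixing of the fields act on the first factor. The isospin operators $\tau_a\psi=\psi\sigma_a$ act on the second. Computability fixes the part of the coupling that involves $\tau_a$, much as the Ward identity \cite{Ward} fixes a gauge vertex at zero momentum transfer.

\begin{proposition}\label{vertex}
For constant $w$ and compactly supported matter fields,
\[ \textstyle\int\mathcal H=\frac12\int\Tr\left[\psi^\dag\,h(-i\partial;w)\,\psi\right]+O(w^2), \]
where the one-particle Hamiltonian has the form
\begin{equation}\label{h}
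h(p;w)=h_0(p)\otimes1+w_{ka}\left(\frac12\frac{\partial h_0}{\partial p_k}\otimes\tau_a+b_{ka}(p)\otimes1\right).
\end{equation}
Here $h_0$ and $b_{ka}$ are Hermitian $2N\times2N$ matrices, polynomial in $p$.
\end{proposition}

\begin{proof}
By Theorems \ref{main} and \ref{div}, we may write $\mathcal H$ with covariant ends. For constant $w$ the curvature and its covariant derivatives are $O(w^2)$, so terms with a curvature end can be dropped. The remaining terms have matter at both ends, so their interiors depend only on $w$.

Substitute $D_k\F=\nabla_k\F-\W_k\F$, and absorb the left factors of $\W$ into the interiors. The operators $-i\nabla_k=p_k+\frac12w_{ka}\tau_a$ are symmetric. They commute with the interiors, and with each other up to $O(w^2)$. Integration by parts therefore gives
\[ \textstyle\int\mathcal H=\frac12\int\operatorname{Re}\Tr\left[\psi^\dag f(-i\nabla;w)\psi\right]+O(w^2) \]
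for a matrix polynomial $f(p;w)$ acting on $\mathbb C^{2N}$. Only its Hermitian part contributes. Expanding that part to first order in $w$ gives \eqref{h}.
\end{proof}

If $\mathcal H$ does not contain $\W$, the bracket in \eqref{h} vanishes. Since $1$ and the $\tau_a$ are linearly independent, $h_0$ is then constant. So \emph{without the connection nothing propagates}, whatever the derivative order or the number of fields.

Nor can the connection be avoided by inventing another transformation law. Let $\Y$ be any collection of auxiliary multivector fields, allowed at both ends, with any rule $\Y\to\Y^S$. Consider
\begin{equation}\label{Haux} \g{i\F^\dag\e^k\partial_k\F}+V(\F;\Y), \end{equation}
where $V$ is a quadratic form in the undifferentiated field $\F$, with coefficients polynomial in $\Y$ and its derivatives. Expand $V$ in a fixed basis of quadratic forms that includes the sixteen independent forms $\g{\F^\dag\sigma_\mu\F\sigma_\nu}$. The part with $\mu,\nu\neq0$ can be written uniquely as $\g{i\F^\dag\e^k\F\mathcal A_k(\Y)}$, with bivectors $\mathcal A_k(\Y)$.

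\begin{proposition}\label{aux}
If \eqref{Haux} is computable, then $\mathcal A_k(0^S)=(\partial_kS)S^\dag$ for every $S$, where $0^S$ is the transform of $\Y=0$.
\end{proposition}

\begin{proof}
Put $\mathcal G=S\F S^\dag$, $\mathcal G_k=S(\partial_k\F)S^\dag$ and $\theta_k=(\partial_kS)S^\dag$, so that $\partial_k\mathcal G=\mathcal G_k+[\theta_k,\mathcal G]$. At $\Y=0$ the transformed density is
\[ \g{i\mathcal G^\dag\e^k\mathcal G_k}+\g{i\mathcal G^\dag\e^k\theta_k\mathcal G}-\g{i\mathcal G^\dag\e^k\mathcal G\theta_k}+V(\mathcal G;0^S). \]
Terms with a $\Y$ end vanish at $\Y=0$. The part free of derivatives of $\F$ must therefore have the form $\g{\F^\dag c\F}=\g{\mathcal G^\dag ScS^\dag\mathcal G}$. This involves only the forms with $\nu=0$, so $\mathcal A_k(0^S)-\theta_k=0$.
\end{proof}

Thus the auxiliary fields always contain a bivector-valued one-form that acquires exactly the inhomogeneous term of \eqref{law} when the empty background is rotated.

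\subsection{First-order Hamiltonians and Helicity}

The densities \eqref{Hpm} belong to a continuous family, which we can now list in full.

\begin{proposition}\label{first}
Let $N=1$, and let each term of $\mathcal H$ contain at most one derivative or one factor of $\W$, but not both. If $\mathcal H$ is isotropic, then up to a divergence
\begin{equation}\label{list}
\mathcal H=z\,\mathcal H_++\mu\g{\F^\dag\F}+\alpha\,w_{kk}\g{\F^\dag\F}+\beta\,\epsilon_{kac}w_{ka}\g{\F^\dag\e^c\F}
\end{equation}
with $z,\mu,\alpha,\beta\in\mathbb R$. Every such density is computable. It transforms by left multiplication alone, in the sense that $\mathcal H[\F^S,\W^S]=\mathcal H[S\F,\W]$ for all $S$, if and only if $\alpha=\beta=0$.
\end{proposition}

\begin{proof}
The density is affine in $w$, and $w$ never occurs together with a derivative. So \eqref{h} determines $\int\mathcal H$ for all $w$, with $h_0$ affine in $p$ and $b_{ka}$ constant. Hermitian $2\times2$ matrices consist of a scalar and a vector. The only $SO(3)$-invariant tensors of ranks one, two and three are $0$ and multiples of $\delta$ and $\epsilon$. Isotropy thus forces
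\[ h_0=-z\,\sigma_kp_k+\mu,\qquad b_{ka}=\alpha\,\delta_{ka}+\beta\,\epsilon_{kac}\sigma_c , \]
which is \eqref{list}. Theorem \ref{main} shows that each term is computable.

Under \eqref{law} we have $\nabla_k\F\to\big(\nabla_k(S\F)\big)S^\dag$, so the first two terms transform by left multiplication alone. For the other two, take $\W=0$ and a point where $S=1$. They contribute nothing to $\mathcal H[S\F,\W]$, while $\W^S_k=\partial_kS$ is an arbitrary triple of bivectors. Hence $b_{ka}$ must vanish.
\end{proof}

To locate $\mathcal H_-$ in this family, note that $\g{\F^\dag B\F}=0$ for any bivector $B$, since $\F^\dag B\F$ is odd under reversion. Therefore
\[ \mathcal H_-=\mathcal H_++w_{ka}\g{\F^\dag\e^k\e^a\F}=\mathcal H_++w_{kk}\g{\F^\dag\F}. \]
The two Hamiltonians differ only by a scalar potential. Both have $h_0=-\sigma_kp_k$, so \emph{both are left-chiral}.

The opposite helicity assigned to $\mathcal H_-$ in \cite{G} comes from a variation that also shifts the time component of $\W$. This reverses the relative sign of spin and orbital angular momentum. But of the two operators $\mathbf x\times\mathbf p\pm\frac12\boldsymbol\sigma$, only the one with the upper sign commutes with $h_0$. Right-chiral fields are obtained by taking $z<0$, and they couple to $\tau_a$ just as strongly as left-chiral ones.

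\subsection{Isospin Singlets}

The interior couplings $b_{ka}$ in \eqref{h} are unconstrained by computability. With several fields or higher derivatives, they might cancel the isospin term on the right-chiral states. We now determine how far this is possible.

Let $E(p)$ be an eigenvalue of $h_0(p)$, with eigenspace $\mathcal U$ and orthogonal projector $\Pi$. Call $\mathcal U\otimes\mathbb C^2$ a \emph{propagating level} if the multiplicity of $E$ is constant near $p$ and the velocity $v_k=\partial E/\partial p_k$ is not zero. Differentiating $h_0\Pi=E\Pi$ gives $\Pi(\partial h_0/\partial p_k)\Pi=v_k\Pi$. The first-order vertex within the level is therefore
\begin{equation}\label{Gamma} \Gamma_{ka}=\tfrac12v_k\tau_a+\Pi\,b_{ka}\Pi . \end{equation}

The $W^\pm$ bosons correspond to $a=1,2$. Call a state $\psi$ in the level \emph{inert} if $\Gamma_{k1}\psi=\Gamma_{k2}\psi=0$ for all $k$. A state that does not interact with $W^\pm$ must at least be inert. Helicity is the eigenvalue of $\sigma_kp_k/2|p|$, acting from the left.

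\begin{theorem}\label{singlet}
Let $\mathcal H$ have any number of fields and any derivative order.
\begin{enumerate}
\item[(a)] If a propagating level contains $m$ independent inert states, then it contains $3m$ further states on which $T_a=v_k\Gamma_{ka}/|v|^2$ $(a=1,2)$ act as the generators of $m$ isospin triplets. In particular, the inert states fill at most a quarter of the level.
\item[(b)] If $\mathcal H$ is isotropic and $p$ points along $\e^3$, then every state of definite helicity in a propagating level satisfies
\[ \|\Gamma_{3a}\psi\|\ge\tfrac12|v|\,\|\psi\|\qquad(a=1,2). \]
So it couples to $W^\pm$ at least as strongly as a member of a doublet.
\item[(c)] The bound in (a) is attained by a computable, gauge-invariant, first-order Hamiltonian of two right-chiral fields. It contains a Weyl spinor that does not couple to $\W$ at all.
\end{enumerate}
\end{theorem}

\begin{proof}
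(a) By \eqref{Gamma}, $T_a=\frac12\tau_a+B_a$, with $B_a$ Hermitian on $\mathcal U$. An inert state satisfies $B_a\psi=-\frac12\psi\sigma_a$ for $a=1,2$. For two inert states $\psi$ and $\varphi$,
\[ \sigma_a\,\psi^\dag\varphi=-2\,\psi^\dag B_a\varphi=\psi^\dag\varphi\,\sigma_a\qquad(a=1,2). \]
The $2\times2$ matrix $\psi^\dag\varphi$ commutes with $\sigma_1$ and $\sigma_2$, so it is a multiple of the identity. Hence
\[ \Tr\left[(\psi\sigma_\mu)^\dag\varphi\sigma_\nu\right]=\delta_{\mu\nu}\Tr\left[\psi^\dag\varphi\right]\qquad(\mu,\nu=0,\dots,3). \]
Orthonormal inert states $\psi_1,\dots,\psi_m$ thus give $4m$ orthonormal states $\psi_j\sigma_\mu$ in the level. For $c=1,2,3$,
\[ T_a(\psi_j\sigma_c)=\tfrac12\psi_j[\sigma_c,\sigma_a]=i\epsilon_{cad}\,\psi_j\sigma_d , \]
which is the triplet action.

(b) Isotropy says that conjugation by the map $\psi\mapsto S\psi S^\dag$ carries $h(p;w)$ to $h(\Lambda p;\Lambda w\Lambda^T)$. In particular $E$ is rotation invariant, so $v$ points along $\pm\e^3$.

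Take the half turn about $\e^3$, with $S=i\sigma_3$ and $\Lambda=\operatorname{diag}(-1,-1,1)$. It fixes $p$, and reverses $w_{31}$ and $w_{32}$. The term of \eqref{h} without $w$ shows that $h_0(p)$, and hence $\Pi$, commutes with $\sigma_3$. The partial trace over isospin of the term linear in $w$ shows that $b_{31}(p)$ and $b_{32}(p)$ anticommute with $\sigma_3$. In
\[ \Gamma_{3a}\psi=\tfrac12v_3\tau_a\psi+\Pi b_{3a}\psi \]
the first term therefore has the helicity of $\psi$, and the second has the opposite helicity. They are orthogonal, and the first has norm $\frac12|v|\|\psi\|$.

(c) Let $(\W_k)_{rr'}$ denote the matrix entries of $\W_k$. They are complex numbers, and so central elements of the algebra. Set
\begin{equation}\label{HR}
\mathcal H_R=-\sum_{r=1}^2\Big\langle i\F_r^\dag\e^k\Big(\nabla_k\F_r-\sum_{r'=1}^2(\W_k)_{rr'}\F_{r'}\Big)\Big\rangle_0 .
\end{equation}
This is computable by Theorem \ref{main}. It needs only Clifford products, since $(\W_k)_{rr'}=\frac12\sum_\mu\sigma_\mu E_{r'r}\W_k\sigma_\mu$ with $E_{r'r}$ a constant matrix unit.

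For $s=1,2$, let $\Xi_s$ be the $2\times2$ matrix whose $r$th row is the $s$th row of $\F_r$. The inner bracket in \eqref{HR} becomes $\partial_k\Xi_s+\Xi_s\W_k-\W_k\Xi_s=D_k\Xi_s$, so
\[ \mathcal H_R=-\tfrac12\operatorname{Re}\sum_{s,t}i(\sigma_k)_{st}\Tr\left[\Xi_s^\dag D_k\Xi_t\right]. \]
This is invariant under the gauge transformations $\Xi_s\to S\Xi_sS^\dag$, $\W\to\W^S$. Write $\Xi_s=\chi_s1+\Xi_s'$ with $\Xi'_s$ traceless. The cross terms vanish, and $\chi$ appears only through $-\operatorname{Re}(i\chi^\dag\sigma_k\partial_k\chi)$. It is a free right-chiral Weyl spinor, and $\Xi'$ is a right-chiral triplet. The level $E=|p|$ has four states, of which one is inert.
\end{proof}

The density $\mathcal H_R$ is invariant under rotations that also turn $\F_1$ and $\F_2$ into each other as a doublet. By (b), it cannot be isotropic with the label $r$ held fixed. Adding $\mathcal H_+$ for a third field, which is invariant under $\F\to\F S^\dag$, $\W\to\W^S$, gives a computable gauge theory with a left-chiral doublet and a right-chiral singlet. By (a), the accompanying triplet cannot be removed or given a different energy.

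\subsection{Discussion}

\subsubsection{Comparison with Electroweak Models}

It is noted in \cite{G} that agreement with experiment requires the right-chiral fermions not to interact with $W^\pm$. Theorem \ref{singlet}(b) shows that this cannot be arranged under the isotropy assumed there, since every propagating level can be rotated to have $p$ along $\e^3$. Without that assumption, parts (a) and (c) give the exact price of a singlet.

Recent Clifford-algebra models also realize isospin by right multiplication. They obtain singlets by including a projector in the weak generators \cite{Gr}, or by gauging a chosen subgroup of the right-acting symmetry \cite{BD}. These models do not impose computability and use larger algebras, so our results do not conflict with them.

\subsubsection{Condensates}

Propositions \ref{vertex} and \ref{first} and Theorem \ref{singlet} concern the phase in which all matter fields vanish in the vacuum. This restriction is essential. If $\phi$ is any matter field, then $\g{\phi^\dag\phi}L$ is computable for \emph{every} density $L$, by Theorem \ref{main}. Around a nonzero value of $\phi$, the criterion places no constraint on the Hamiltonian of the other fields.

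\subsubsection{Boosts}

Theorem \ref{main} also applies to the spacetime algebra, where rotors include boosts. There, K\"ahler--Dirac fields have states of negative norm \cite{BD,CH}, and the positive inner product constructed in \cite{CH} is not boost invariant. Computability meets a related obstruction, even for densities that contain reference elements and are not required to be invariant.

\begin{proposition}
Let the signature be indefinite and $n\ge3$, with any lists $\mathsf L$ and $\mathsf R$. If a computable density is quadratic in the matter fields and nonnegative at $\W=0$, then it vanishes at $\W=0$.
\end{proposition}

\begin{proof}
Taking $S=1$ shows that the density is enclosed. At $\W=0$, set every derivative of the matter fields to zero except one, $\partial^\alpha\F_r=X$. The density reduces to
\[ \g{c_1XX+c_2X^\dag X^\dag+c_3X^\dag X+c_4XX^\dag} \]
with constant $c_j$. For a basis blade $X$ we have $X^\dag=\varepsilon X$ and $X^\dag X=\eta$, with $\varepsilon,\eta=\pm1$. The value is then $\eta(\kappa+\varepsilon\kappa')$, where $\kappa=\g{c_3+c_4}$ and $\kappa'=\g{c_1+c_2}$.

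Both signs of $\eta$ occur among vectors, for which $\varepsilon=1$. Since $n\ge3$, both also occur among bivectors, for which $\varepsilon=-1$. Nonnegativity forces $\kappa=\kappa'=0$. All diagonal entries of the quadratic form thus vanish, and a nonnegative form with zero diagonal is zero.
\end{proof}

So in the spacetime algebra no positive quadratic probability density is computable.

\section{Concluding Remarks}

With the criterion of \cite{G} formalized as in \S\,2, an expression is computable exactly when it can be written with covariant ends. Allowing total divergences adds nothing for terms that contain matter. We have not classified terms in the connection alone up to divergences. Our arguments are algebraic, and do not address renormalization or anomalies.

In three dimensions the criterion does force a connection, and fixes its coupling from the right. It does not distinguish the two chiralities. Right-chiral singlets are compatible with it only if rotations are allowed to mix the fields, or isotropy is otherwise given up, and then only together with degenerate triplets. The fermion content of the electroweak model in its symmetric phase therefore cannot arise from computable $\mathcal C\ell_3(\mathbb R)$ fields with $\W$ as the weak gauge field, at any derivative order.

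\appendix
\section{The Radial Gauge}\label{radial}

Properties (i) and (ii) in the proof of Theorem \ref{main} are standard features of the Fock--Schwinger gauge \cite{Cr,Sh}. We derive them in our conventions.

Given $\W$, define a smooth rotor field $U$ by transport along rays:
\[ \frac{d}{dt}U(tx)=-U(tx)\,x^k\W_k(tx),\qquad U(0)=1 . \]
Then $x^k\partial_kU=-U\,x^k\W_k$, so $x^k\W_k^U=0$. Writing $[\,\cdot\,]_\ell$ for the Taylor part of degree $\ell$,
\[ \ell\,[U]_\ell=-\sum_{j<\ell}[U]_j\,[x^k\W_k]_{\ell-j}. \]
This recursion proves (i).

In the new gauge, covariant differentiation along a ray through the origin is ordinary differentiation. Since $U(0)=1$, covariant quantities at the origin are the same in both gauges. So for $X=\F_r$ or $X=\K_{jk}$,
\[ [X^U]_\ell=\frac1{\ell!}\,x^{k_1}\cdots x^{k_\ell}\,(D_{k_1}\cdots D_{k_\ell}X)(0). \]
The same holds for $\F_r^\dag$, because $D_k$ commutes with reversion.

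Differentiating $x^j\W^U_j=0$ gives $x^j\partial_k\W^U_j=-\W^U_k$, and hence $x^j\K^U_{jk}=(x^j\partial_j+1)\W^U_k$. Therefore
\[ \W^U_k(0)=0,\qquad [\W^U_k]_{\ell+1}=\frac{1}{\ell+2}\,x^j\,[\K^U_{jk}]_\ell , \]
which proves (ii).

\end{document}
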